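\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof:}\ }
\newcommand{\rmk}{\noindent{\sc Remark:}\ }
\newcommand{\eop}{\hfill$\dashv$\par\medskip}
\newcommand{\parto}{(\omega)^\omega}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dR}{{\mathfrak R}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\IS}{\operatorname{IS}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\begin{center}
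{\Large\sc An asymmetry between two Ramsey properties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Halbeisen proved that if all $\bSig^1_n$-sets are dual-Ramsey, then all $\bSig^1_n$-sets are Ramsey, and he asked whether the converse holds for $n=2$. We show that it does not. After a countable support iteration of Mathias forcing over $L$, every $\bSig^1_2$-set is Ramsey, but some $\Delta^1_2$-set of partitions is not dual-Ramsey. Relative to large cardinals, the same separation holds at every level $n\geq 3$. It follows that Halbeisen's theorem on the generalized Suslin operation fails with $\mathfrak h$ in place of $\mathfrak H$, even for clopen sets. The main tool is a splitting theorem for iterated Mathias forcing, which also separates the Ramsey property from Milliken's. Finally we prove that all $\bSig^1_2$-sets are dual-Ramsey as soon as all $\bDel^1_2$-sets are, as conjectured by Halbeisen and L\"owe.
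\end{abstract}

\section{Notations and definitions}

We work in ZFC and keep the notation of \cite{Ha} where possible. For proper forcing and countable support iterations we refer to \cite{Go}. ``Almost all'' means ``all but finitely many''. For an ultrafilter $\cU$, ``for $\cU$-many $n$'' means ``for all $n$ in some member of $\cU$''.

\subsubsection*{Partitions and the two Ramsey properties}

Let $\parto$ be the Polish space of partitions of $\omega$ into infinitely many blocks. The blocks of $X$, ordered by their least elements, are $X(0),X(1),\ldots$. We write $X\sqsubseteq Y$ if $X$ is coarser than $Y$, and put $(Y)^\omega:=\{X\in\parto:X\sqsubseteq Y\}$. For a partition $s$ of a natural number, $(s,Y)^\omega$ consists of those $X\in(Y)^\omega$ whose restriction to $\dom(s)$ is $s$. The nonempty sets of this form are the {\em dual Ellentuck neighborhoods}.

A set is {\em homogeneous} for $\cX$ if it is contained in $\cX$ or disjoint from $\cX$. A set $\cX\subseteq[\omega]^\omega$ is {\em Ramsey} if some $[x]^\omega$ is homogeneous for it. A set $\cX\subseteq\parto$ is {\em dual-Ramsey} if some $(Y)^\omega$ is homogeneous for it. It is {\em completely dual-Ramsey} if every neighborhood $(s,Y)^\omega$ has an element $Y'$ such that $(s,Y')^\omega$ is homogeneous for it. Analytic sets are completely dual-Ramsey \cite{CS}. For a pointclass $\Gamma$, the statements $\Gamma(\cR)$ and $\Gamma(\dR)$ say that all sets in $\Gamma$ are Ramsey and dual-Ramsey, respectively.

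Let $\mathfrak h$ be the shattering cardinal and $\mathfrak H$ its dual. By \cite[Theorem 3.5]{Ha}, for $\kappa<\mathfrak H$ the completely dual-Ramsey sets are closed under the operation
$${\mathcal A}_\kappa\{Q_s:s\in\kappa^{<\omega}\}:=\bigcup_{f\in\kappa^\omega}\bigcap_{n\in\omega}Q_{f\res n}.$$
By \cite[Lemma 7.2]{Ha}, $\bSig^1_n(\dR)$ implies $\bSig^1_n(\cR)$. That paper closes by asking for an equivalent of $\bSig^1_2(\dR)$, and whether $\bSig^1_2(\cR)$ is one. Corollary~\ref{cor:main} answers the second question and Theorem~\ref{thm:equiv} the first.

\subsubsection*{The Mathias iteration}

Let $\bU$ be $[\omega]^\omega$ ordered by $\subseteq^*$. This forcing is $\sigma$-closed and adds a Ramsey ultrafilter $\cU$. The conditions of $\bM_\cU$ are the Mathias conditions $(s,A)$ with $A\in\cU$. This forcing is $\sigma$-centered, and $\bU*\bM_{\dot\cU}$ is equivalent to Mathias forcing \cite{Ma}.

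We keep the two steps apart. So the {\em Mathias iteration} $\bP_\gamma$ is the countable support iteration which uses $\bU$ at each even stage $\alpha$, adding an ultrafilter $\cU_\alpha$, and uses $\bM_{\cU_\alpha}$ at stage $\alpha+1$. Limit ordinals count as even. The ground model is $V$, and $W_\alpha:=V[G_\alpha]$ is the extension by $\bP_\alpha$.

\subsubsection*{Types}

A {\em type} is an ultrafilter of the Boolean algebra ${\mathcal P}(\omega)\cap V$, possibly lying in an extension of $V$. The types carry the Stone topology. Thus $t_m\to t$ means that each $B\in t$ belongs to almost all $t_m$. Natural numbers are identified with the principal types.

A {\em coloring} is an element of $2^\omega\cap V$. For a coloring $e$ and a type $t$, let $e(t)$ be the $i<2$ with $e^{-1}(i)\in t$. The {\em $\cU$-limit} of a sequence of types is
$$\lim\nolimits_\cU t_m:=\{B\in{\mathcal P}(\omega)\cap V: B\in t_m\text{ for $\cU$-many }m\}.$$

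We define sets of types $K_\alpha\in W_\alpha$. Put $K_0:=\omega$ and take unions at limits. For even $\alpha$, let $K_{\alpha+1}$ be the closure of $K_\alpha$ under $\cU_\alpha$-limits, computed in $W_{\alpha+1}$, and put $K_{\alpha+2}:=K_{\alpha+1}$.

\section{Basic facts}

This section collects what we need about $K_{\alpha+1}$, about $\bM_\cU$ and about elementary submodels.

Let $\alpha$ be even. In $W_\alpha$ we define {\em terms} by recursion. The elements of $K_\alpha$ are the terms of rank $0$, and they are their own values. A sequence $\sigma=\langle\sigma_m:m\in\omega\rangle$ of terms is a term, whose rank is the least ordinal above the ranks of all $\sigma_m$. Its {\em value} under $\cU=\cU_\alpha$ is $\sigma^\cU:=\lim_\cU\sigma_m^\cU$.

\begin{fct}
$K_{\alpha+1}$ is the set of values of terms.
\end{fct}

\proof Every value belongs to $K_{\alpha+1}$, by induction on the rank. Since $\bU$ is $\sigma$-closed, each $\omega$-sequence of terms in $W_{\alpha+1}$ lies in $W_\alpha$ and is therefore a term. So the set of values is closed under $\cU$-limits.\eop

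The {\em rank} of $t\in K_{\alpha+1}\setminus K_\alpha$ is the least rank of a term with value $t$.

Now let $\cU$ be a Ramsey ultrafilter in a model $W$. Write $s\Vdash^*\varphi$ if $(s,A)$ forces $\varphi$ in $\bM_\cU$ for some $A\in\cU$. A {\em $\cU$-tree with root $s$} is a set $R\ni s$ of finite end-extensions of $s$ such that, for each $s'\in R$, we have $s'\cup\{n\}\in R$ for $\cU$-many $n$. The stems of the extensions of a condition $p$ form a $\cU$-tree $\St(p)$.

\begin{fct}\label{fct:mathias}
\begin{enumerate}
\item[(a)] Exactly one of $s\Vdash^*\varphi$ and $s\Vdash^*\neg\varphi$ holds.
\item[(b)] $s\Vdash^*\varphi$ if and only if $s\cup\{n\}\Vdash^*\varphi$ for $\cU$-many $n$.
\item[(c)] Each $\cU$-tree with root $s$ contains $\St(s,A)$ for some $A\in\cU$.
\item[(d)] Suppose that $\langle\varphi_s:s\in R\rangle\in W$, that $s\Vdash^*\varphi_s$ for all $s\in R$, and that $x$ is $\bM_\cU$-generic. Then $W[x]\models\varphi_s$ for almost all initial segments $s\in R$ of $x$.
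\end{enumerate}
\end{fct}

\proof Part (a) is pure decision \cite{Ma}. The direction from left to right in (b) is clear, and the converse follows from it and (a). Since $\cU$ is Ramsey, for any sets $A_s\in\cU$ there is an $A\in\cU$ such that $A\setminus(n+1)\subseteq A_s$ whenever $n\in A$ and $s\subseteq n+1$. This gives (c). It also gives (d), because $x\subseteq^*A$.\eop

A set $\Lambda$ of types is {\em scattered} if each of its nonempty subsets has an isolated point. In that case each $t\in\Lambda$ contains a set $B_t$ such that all other points of $\Lambda$ containing $B_t$ have smaller Cantor--Bendixson rank in $\Lambda$ than $t$.

In $W_\alpha$, the letter $N$ denotes a countable elementary submodel of a large $H(\theta)$. We assume that it contains ${\mathcal P}(\omega)\cap V$, $K_\alpha$ and, for odd $\alpha$, the ultrafilter $\cU_{\alpha-1}$. We use the usual properties of $N$-generic conditions. In particular, let $N\in V$ contain $\bP_\gamma$ and some $\beta\le\gamma$. Then an $N$-generic condition of $\bP_\gamma$ forces that $N[G_\gamma]$ is an elementary submodel with $N[G_\gamma]\cap V=N$ and $N[G_\gamma]\cap W_\beta=N[G_\beta]$.

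\section{Good colorings and the two steps of Mathias forcing}

A coloring which is Cohen over $N$ cannot stay Cohen along the iteration, since it is almost constant on the first Mathias real. In this section we isolate two weak forms of genericity and show that they can be kept through both kinds of successor step.

Work in $W_\alpha$. A family $\cT$ of finite subsets of $K_\alpha$ is {\em wide} if every countable subset of $K_\alpha$ is disjoint from some member of $\cT$. A sequence in $K_\alpha$ is {\em free} if none of its subsequences converges to a point of $K_\alpha$. A coloring $D$ {\em matches} a coloring $e$ on a set $T$ of types if $D(t)=e(t)$ for all $t\in T$.

Let $\emptyset\neq c\subseteq 2$. A {\em $c$-target} is a coloring in $N$ with values in $c$. We call a coloring $D$ {\em $c$-good over $N$} if the following holds for every $c$-target $e$.
\begin{enumerate}
\item[(G1)] For every wide family $\cT\in N$, $D$ matches $e$ on some $T\in\cT\cap N$.
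\item[(G2)] If $\alpha$ is even and $\langle t^i_m:m\in\omega\rangle$ $(i<k)$ are finitely many free sequences in $N$, then $D$ matches $e$ on $\{t^i_m:i<k\}$ for some $m$.
\end{enumerate}

\begin{fct}\label{fct:cohen}
At stage $0$, every coloring which is Cohen over $N$ is $2$-good over $N$.
\end{fct}

\proof Since $K_0$ is countable, a wide family contains $\emptyset$. Free sequences in $\omega$ are finite-to-one. So for each initial segment of $D$ there is an $m$ such that all $t^i_m$ lie beyond it, and (G2) holds by density.\eop

In the $\sigma$-closed step we are allowed to choose the colors of the new types.

\begin{lm}\label{lm:U}
Let $\alpha$ be even and work in $W_\alpha$. Let $D$ be $c$-good over $N$ and let $\emptyset\ne c'\subseteq c$. Let $H_0\in\bU\cap N$, let $\dot T_0\in N$ be a name for a finite subset of $K_{\alpha+1}\setminus K_\alpha$, and let $e_0$ be a $c$-target. Then some $N$-generic $H^*\subseteq H_0$ forces:
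\begin{enumerate}
\item[(i)] $D$ matches $e_0$ on $T_0$.
\item[(ii)] $D$ is $c'$-good over $N[\cU]$.
\item[(iii)] Each $t\in N[\cU]\cap(K_{\alpha+1}\setminus K_\alpha)$ satisfies $D(t)\in c$. It satisfies $D(t)\in c'$ unless $t\in T_0$ or $t$ has smaller rank than some member of $T_0$.
\end{enumerate}
\end{lm}

\proof Write $K:=K_\alpha$. A {\em state} is a triple $(H,F,e)\in N$, where $H\in\bU$, $F$ is a finite set of terms and $e$ is a $c$-target, such that for each $\sigma\in F$ the condition $H$ forces $\sigma^\cU\notin K$ and decides $e(\sigma^\cU)$. We call this decided value the {\em color} of $\sigma$.

For the first state, shrink $H_0$ so that it determines terms of least rank for the members of $T_0$ and decides their $e_0$-values. Let $F$ consist of these {\em initial} terms and let $e:=e_0$. From then on we shrink $H$, enlarge $F$ and change $e$, but we never change the color of a term in $F$. All choices are made in $N$, and we use two operations.

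\smallskip
{\em Committing.} Let $e'$ be a $c'$-target and let $F'\in N$ be a finite set of terms. Suppose that $H$ forces their values to lie outside $K$ and to differ from the values of the terms in $F$. Shrink $H$ so that it forces some fixed $B\in V\cap N$ to belong to all values of terms in $F'$ and to no value of a term in $F$. Redefine $e$ to be $e'$ on $B$. Then add $F'$ to $F$ and shrink $H$ to decide the new colors.

\smallskip
{\em Descending.} Every $\sigma\in F$ has positive rank. Using $\sigma$-closure, shrink $H$ so that for all $\sigma\in F$ and $m\in\omega$ it decides $e(\sigma_m^\cU)$, whether $\sigma_m^\cU\in K$, and if so, which element of $K$ it is. After shrinking again we may assume, for each $\sigma\in F$, that $e(\sigma_m^\cU)$ is the color of $\sigma$ for all $m\in H$, and that one of the following is forced by $H$:
\begin{enumerate}
\item[(A)] $\sigma_m^\cU\notin K$ for all $m\in H$;
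\item[(B)] $\sigma_m^\cU=t^\sigma_m\in K$ for all $m\in H$.
\end{enumerate}
In case (B) the sequence $\langle t^\sigma_m:m\in H\rangle$ is free. Indeed, if it converged along $H'\subseteq H$ to some $t\in K$, then $H'$ would force $\sigma^\cU=t$. By (G2) there is an $m\in H$, larger than all numbers selected before, such that $D(t^\sigma_m)$ is the color of $\sigma$ for all $\sigma$ in case (B). We {\em select} this $m$, and for each $\sigma$ in case (A) we add $\sigma_m$ to $F$. Note that $\sigma_m$ has the same color as $\sigma$.

\smallskip
We carry out the following countably many tasks in $\omega$ steps, and we descend once after each of them.
\begin{enumerate}
\item[(1)] For each dense open subset of $\bU$ in $N$, shrink $H$ into it.
\item[(2)] For each term $\sigma\in N$, shrink $H$ to decide whether $\sigma^\cU$ lies in $K$ and whether it equals the value of a term in $F$. If neither holds, commit $\{\sigma\}$ with a constant $c'$-target.
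\item[(3)] For each name $\dot\cT\in N$ and each $c'$-target $e'$, shrink $H$ to decide whether $\dot\cT$ is a wide family in $W_{\alpha+1}$. If it is, proceed as follows.
\end{enumerate}
Let $\cT'$ be the set of all finite $T'\subseteq K$ for which some $H'\subseteq H$ forces that there is a $T\in\dot\cT$ which contains no value of a term in $F$ and satisfies $T\cap K=T'$. Then $\cT'\in N$, and $\cT'$ is wide because $\dot\cT$ is forced to be wide. By (G1), $D$ matches $e'$ on some $T'\in\cT'\cap N$. By elementarity we can shrink $H$ and find terms $F'\in N$ whose values are forced to make up $T\setminus K$ for such a $T$. Commit $F'$ with $e'$.

\smallskip
Let $H^*$ be the set of selected numbers. It is almost contained in each of the conditions $H$, so it is $N$-generic by (1). Let $F^*$ be the union of the sets $F$.

We claim that $H^*$ forces $D(\sigma^\cU)$ to be the color of $\sigma$, for each $\sigma\in F^*$. We argue by induction on the rank of $\sigma$. For almost all $m\in H^*$, either $\sigma_m$ is a term in $F^*$ of the same color as $\sigma$, or its value is an element of $K$ on which $D$ takes that color. As $H^*$ forces $H^*\in\cU$, the claim follows.

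Now (i) is immediate. Since $\alpha+1$ is odd, (ii) requires only (G1), and this was arranged in (3). For (iii), each such $t$ is the value of a term in $N$, hence by (2) of a term $\sigma\in F^*$. All colors lie in $c$. If the color of $\sigma$ is not in $c'$, then $\sigma$ is initial or was reached from an initial term by descending. So $t\in T_0$, or $t$ has smaller rank than some member of $T_0$.\eop

In the $\sigma$-centered step there is nothing to choose, but (G2) has to be recovered from (G1).

\begin{lm}\label{lm:M}
Let $\alpha$ be odd, put $\cU:=\cU_{\alpha-1}$ and work in $W_\alpha$. Assume that every countable subset of $K_\alpha$ is scattered. If $D$ is $c$-good over $N$, then $\bM_\cU$ forces that $D$ is $c$-good over $N[x]$, where $x$ is the generic real.
\end{lm}

\proof Write $K:=K_\alpha=K_{\alpha+1}$ and recall that $K$ is closed under $\cU$-limits of sequences from $W_\alpha$. As $\bM_\cU$ is ccc, $N[x]$ has the same targets as $N$. Fix a $c$-target $e$.

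For (G1), let $p$ force that $\dot\cT\in N$ is a wide family. Put $\cT_s:=\{T:s\Vdash^*T\in\dot\cT\}$, which belongs to $N$. Suppose that for each $s\in\St(p)$ some countable set meets all members of $\cT_s$. Then $p$ forces that the union of these countable sets meets all members of $\dot\cT$, which is impossible. So some $\cT_s$ with $s\in\St(p)$ is wide, and $D$ matches $e$ on some $T\in\cT_s\cap N$. An extension of $p$ forces $T\in\dot\cT$, as required.

For (G2), let $\langle\dot y_m:m\in\omega\rangle\in N$ be names, and let $p$ force that $\dot y_m\in K^k$ and that each of the $k$ coordinate sequences is free. We look for an extension of $p$ forcing that $D$ matches $e$ on $\ran(\dot y_m)$ for some $m$.

A {\em box} is a $k$-tuple $C$ of subsets of $\omega$ from $V$. Boxes are ordered by coordinatewise inclusion. For $z\in K^k$ we write $z\in C$ if $C(i)\in z(i)$ for all $i<k$. The box $C$ {\em omits} the pair $(i,t)$ if $C(i)\notin t$. Put
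$$Z_s:=\{z\in K^k: s\Vdash^*\exists m\,(\dot y_m\in C)\ \text{ for every box $C$ with }z\in C\}.$$
Then $Z_s\in N$, and $Z_s$ is closed under coordinatewise $\cU$-limits. Moreover, if $z_n\in Z_{s\cup\{n\}}$ for $\cU$-many $n$, then $\lim_\cU z_n\in Z_s$ by Fact~\ref{fct:mathias}(b).

Suppose first that $\{\ran(z):z\in Z_s\}$ is wide for some $s\in\St(p)$. By (G1) there is a $z\in Z_s$ such that $D$ matches $e$ on $\ran(z)$. So $z$ lies in the box all of whose sides are $\{n:D(n)=e(n)\}$. The definition of $Z_s$ then gives the desired extension of $p$.

Otherwise there is a countable $\Lambda\subseteq K$ which contains a coordinate of every $z\in Z_s$, for every $s\in\St(p)$. We derive a contradiction. Call a box $C$ {\em $s$-large} if $s\Vdash^*$ ``$\dot y_m\in C$ for infinitely many $m$''.

\smallskip
{\em Claim 1. If $s\in\St(p)$ and $C$ is $s$-large, then some $z\in Z_s$ lies in $C$.}

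Suppose not. Consider the end-extensions $s'\in\St(p)$ of $s$ for which no element of $Z_{s'}$ lies in $C$. By the closure property above they form a $\cU$-tree with root $s$. By Fact~\ref{fct:mathias}(c), this tree contains $\St(s,A)$ for some $(s,A)\le p$ forcing that some $\dot y_m$ lies in $C$. An extension $(s',A')$ of $(s,A)$ forces $\dot y_m=z$ for some $m$ and some $z\in C$. Then $z\in Z_{s'}$, a contradiction.

\smallskip
{\em Claim 2. If $s\in\St(p)$ and $C$ is $s$-large, then there are an $s$-large $C'\subseteq C$ and a pair $(i,t)\in k\times\Lambda$ such that no $s$-large box below $C'$ omits $(i,t)$.}

If not, we find a decreasing sequence of $s$-large boxes $C_n$ such that each pair in $k\times\Lambda$ is omitted by one of them. By Claim 1 choose $z_n\in Z_s$ with $z_n\in C_n$. Then $\lim_\cU z_n$ belongs to $Z_s$ and lies in every $C_n$. So it has no coordinate in $\Lambda$, a contradiction.

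\smallskip
In the situation of Claim 2 we have $C'(i)\in t$. By Fact~\ref{fct:mathias}(a) we also have, for every $B\in t$,
\begin{equation}\label{eq:conv}
s\Vdash^*\text{``$B\in\dot y_m(i)$ for almost all $m$ with $\dot y_m\in C'$''}.
\end{equation}
Since $\Lambda$ is scattered, we have the sets $B_t$ from Section 2. By (\ref{eq:conv}) we may shrink $C'$ so that $C'(i)\subseteq B_t$.

An $s$-large box is $(s\cup\{n\})$-large for $\cU$-many $n$. Starting from the stem of $p$ and the full box, we can therefore build a $\cU$-tree $R\subseteq\St(p)$ together with triples $(C_s,i_s,t_s)$ for $s\in R$, such that
\begin{enumerate}
\item[--] $C_s$ is $s$-large and $C_{s'}\subseteq C_s$ whenever $s'$ end-extends $s$;
\item[--] $t_s\in\Lambda$, $C_s(i_s)\in t_s$ and $C_s(i_s)\subseteq B_{t_s}$;
\item[--] (\ref{eq:conv}) holds for $(C_s,i_s,t_s)$ and every $B\in t_s$.
\end{enumerate}
By Fact~\ref{fct:mathias}(c) there is a generic $x$ below $p$ whose initial segments $s_0,s_1,\ldots$, from the stem of $p$ on, all lie in $R$.

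Fix $i<k$ such that $J:=\{j:i_{s_j}=i\}$ is infinite. If $j<j'$ are in $J$, then $B_{t_{s_j}}\in t_{s_{j'}}$. So $t_{s_{j'}}$ either equals $t_{s_j}$ or has smaller Cantor--Bendixson rank. Hence there is a $t$ with $t_{s_j}=t$ for almost all $j\in J$.

By Fact~\ref{fct:mathias}(d), infinitely many $y_m$ lie in each $C_{s_j}$. Choose $m_0<m_1<\cdots$ with $y_{m_j}\in C_{s_j}$, and let $B\in t$. By (\ref{eq:conv}) and Fact~\ref{fct:mathias}(d), there is a $j$ such that $B\in y_m(i)$ for almost all $m$ with $y_m\in C_{s_j}$. Hence $B\in y_{m_l}(i)$ for almost all $l$. So $y_{m_l}(i)\to t\in K$, which contradicts freeness.\eop

\section{Iteration of Mathias forcing}

We now carry good colorings through the whole iteration. This shows that the countable subsets of $K_\gamma$ are scattered, which is the hypothesis of Lemma~\ref{lm:M}, so the two statements are proved by a joint induction. The splitting theorem then follows quickly.

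\begin{lm}\label{lm:iter}
Assume that for each odd $\alpha<\gamma$, $\bP_\alpha$ forces all countable subsets of $K_\alpha$ to be scattered. Let $N\in V$ contain $\bP_\gamma$ and $\beta\le\gamma$. Let $q\in\bP_\beta$ be $N$-generic and force that $D$ is $c$-good over $N[G_\beta]$. Suppose that a $\bP_\beta$-name is given for a triple $(p,\dot T,e)$, and that $q$ forces the following: the triple lies in $N$, $p\in\bP_\gamma$, $p\res\beta\in G_\beta$, $\dot T$ is a $\bP_\gamma$-name for a finite subset of $K_\gamma$, and $e$ is a $c$-target.

Then there is an $N$-generic $q'\in\bP_\gamma$ with $q'\res\beta=q$ which forces:
\begin{enumerate}
\item[(i)] $p\in G_\gamma$, and $D$ matches $e$ on $T\setminus K_\beta$.
\item[(ii)] $D$ is $c$-good over $N[G_\gamma]$.
\item[(iii)] $D(t)\in c$ for all $t\in N[G_\gamma]\cap(K_\gamma\setminus K_\beta)$.
\end{enumerate}
\end{lm}

\proof We use induction on $\gamma$, the case $\beta=\gamma$ being trivial. Since $q$ is generic, we may always strengthen $p$ into a dense subset of $\bP_\gamma$ from $N$, keeping $p\in N$ and $p\res\beta\in G_\beta$. In particular, for $\alpha\in N$ with $\beta\le\alpha\le\gamma$, we may assume that $p$ forces $T\cap K_\alpha$ to be the value of some $\bP_\alpha$-name in $N$.

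Let $\gamma=\alpha+1$. Apply the induction hypothesis to $p\res\alpha$, $T\cap K_\alpha$ and $e$. If $\alpha$ is even, obtain $q'(\alpha)$ from Lemma~\ref{lm:U}, applied to $p(\alpha)$, $T\setminus K_\alpha$, $e$ and $c'=c$. If $\alpha$ is odd, put $q'(\alpha):=p(\alpha)$ and use Lemma~\ref{lm:M}.

Let $\gamma$ be a limit. Choose $\beta=\beta_0<\beta_1<\cdots$ in $N$, cofinal in $N\cap\gamma$, with $\beta_n$ odd for $n\ge1$. A {\em task} consists of a $c$-target and a $\bP_\gamma$-name in $N$ for a family as in (G1) or for a tuple of sequences as in (G2). Enumerate the tasks, and the dense open subsets of $\bP_\gamma$ in $N$, in order type $\omega$.

We construct $q=q_0,q_1,\ldots$ with $q_{n+1}\res\beta_n=q_n$. At step $n$ we work in $W_{\beta_n}$ below $q_n$. We have a current triple $(p,\dot T,e)$ satisfying the hypotheses of the lemma at $\beta_n$, and an ordinal $\delta\in N\cap\gamma$ such that $p$ forces $T\subseteq K_\delta$. At the start this is the given triple, with $p$ strengthened to determine $\delta$. Step $n$ has three parts.
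\begin{enumerate}
\item[(1)] If $n\geq1$ and $\delta\le\beta_n$, treat the first untreated task as described below. This strengthens $p$ and gives new $\dot T$ and $e$. Strengthen $p$ further to determine a new $\delta$.
\item[(2)] Strengthen $p$ into the $n$th dense open set, and so that $T\cap K_{\beta_{n+1}}$ is given by a $\bP_{\beta_{n+1}}$-name in $N$.
\item[(3)] Obtain $q_{n+1}$ from the induction hypothesis, applied to $q_n$ and the triple $(p\res\beta_{n+1},T\cap K_{\beta_{n+1}},e)$.
\end{enumerate}

To treat a task with target $e$, write $K:=K_{\beta_n}$ and $N':=N[G_{\beta_n}]$, and force with the quotient $\bP_\gamma/G_{\beta_n}$. Strengthen $p$ within $N$ to decide whether the named object is a wide family, respectively a tuple of free sequences, in $W_\gamma$. If it is not, put $T:=\emptyset$.

Suppose that $p$ forces $\dot\cT$ to be wide. Consider the sets $T'$ which some extension of $p$ forces to be $T\cap K$ for some $T\in\dot\cT$. They form a wide family in $N'$, so $D$ matches $e$ on one of them which lies in $N'$. By elementarity there are an extension of $p$ and a name $\dot T$, both in $N'\cap V=N$, witnessing this.

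Suppose instead that $p$ forces $\dot y_m\in K_\gamma^k$ with free coordinate sequences. Let $Z$ be the set of partial functions $z$ from $k$ to $K$ such that, for some $m$, an extension of $p$ forces
$$\dot y_m(i)=z(i)\ \text{ for }i\in\dom(z),\qquad \dot y_m(i)\notin K\ \text{ for }i\notin\dom(z).$$
Let $Z^*$ be the set of $\cU_{\beta_n-1}$-limits of sequences in $Z$ with constant domain. Since $\beta_n$ is odd, these limits take their values in $K$.

We claim that $\{\ran(z):z\in Z^*\}$ is wide. Let $\Lambda\subseteq K$ be countable. Suppose that a condition below $p$ forces infinitely many $\dot y_m$ to lie in a box $C$, and let $(i,t)\in k\times\Lambda$. By freeness, some extension forces the same for a box $C'\subseteq C$ which omits $(i,t)$. Repeating this, we get decreasing boxes $C_j$ which together omit all pairs in $k\times\Lambda$, and elements $z_j\in Z$ with $C_j(i)\in z_j(i)$ for $i\in\dom(z_j)$. The limit of a subsequence with constant domain has range disjoint from $\Lambda$. This proves the claim.

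By (G1), $D$ matches $e$ on $\ran(z)$ for some $z\in Z^*\cap N'$. This $z$ is the limit of a sequence in $Z$ which belongs to $N'$, so $D$ matches $e$ on the range of one of its members. Take $m$ and an extension of $p$ in $N$ witnessing that this member is in $Z$, and let $\dot T$ name $\ran(\dot y_m)$.

In both cases the new $p$ forces that $D$ matches $e$ on $T\cap K_{\beta_n}$. The triple is kept until some $\beta_l$ reaches $\delta$, so part (3) of the steps from $n$ on makes $D$ match $e$ on the rest of $T$.

Put $q':=\bigcup_n q_n$. As in the proof that properness is preserved, $q'$ forces all the conditions $p$ into $G_\gamma$ and is $N$-generic. The initial triple gives (i). Every $\delta$ is eventually reached, so every task is treated, which gives (ii). Finally, each $t\in N[G_\gamma]\cap K_\gamma$ lies in some $N[G_{\beta_n}]\cap K_{\beta_n}$, so (iii) follows from the induction hypothesis.\eop

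\begin{thm}\label{thm:scattered}
In $W_\gamma$, every countable subset of $K_\gamma$ is scattered.
\end{thm}

\proof We use induction on $\gamma$, so Lemma~\ref{lm:iter} is available up to $\gamma$. Suppose that $p$ forces $\dot Q\subseteq K_\gamma$ to be nonempty, countable and without isolated points. The points of $K_0$ are isolated. So we may assume that, for some even $\beta<\gamma$, $p$ forces that $Q$ misses $K_\beta$ and meets $K_{\beta+1}$. We may also fix a $\bP_{\beta+1}$-name $\dot t$ which $p$ forces to be a member of $Q\cap K_{\beta+1}$ of least rank.

Take an $N$ containing all this and a coloring $D$ which is Cohen over $N$. We build an $N$-generic extension of $p$ in three pieces. Up to $\beta$ we use Fact~\ref{fct:cohen} and Lemma~\ref{lm:iter} with $c=2$. At $\beta$ we use Lemma~\ref{lm:U} with $c=2$, $c'=\{1\}$, $T_0=\{t\}$ and $e_0$ constantly $0$. From $\beta+1$ to $\gamma$ we use Lemma~\ref{lm:iter} with $c=\{1\}$.

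The resulting condition forces $Q\subseteq N[G_\gamma]$ and $D(t)=0$. By the clauses (iii) of the two lemmas, it forces $D(t')=1$ for every other $t'\in Q$. So $t$ is isolated in $Q$, a contradiction.\eop

Call $r\in2^\omega$ a {\em limit point} of $E\subseteq2^{<\omega}$ if every initial segment of $r$ has an extension in $E$. From now on we identify $2^{<\omega}$ with $\omega$ recursively, so that colorings are defined on $2^{<\omega}$.

\begin{thm}\label{thm:split}
Let $\gamma$ be any ordinal. In $W_\gamma$, let $E_n\subseteq2^{<\omega}$ $(n\in\omega)$ be sets with uncountably many limit points each. Then there is a coloring $D\in V$ which is non-constant on every $E_n$.
\end{thm}

\proof The hypothesis passes to $W_{\gamma+1}$ and the conclusion passes back, so we may assume that $\gamma$ is odd. Let $Q_n\subseteq K_\gamma$ be the set of $\cU_{\gamma-1}$-limits of sequences in $E_n$. If $r$ is a limit point of $E_n$, choose $u_m\in E_n$ extending $r\res m$. For each $j$, the limit of the $u_m$ contains the set of all extensions of $r\res j$. So different limit points give different types, $Q_n$ is uncountable, and $\{\{t\}:t\in Q_n\}$ is wide.

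Given a condition and a name for $\langle E_n:n\in\omega\rangle$, take an $N$ containing them and a $D$ which is Cohen over $N$. By Lemma~\ref{lm:iter} and Theorem~\ref{thm:scattered}, some extension of the condition forces that $D$ is $2$-good over $N[G_\gamma]$. By (G1) for the two constant targets, $D$ takes both values on each $Q_n$, and hence on each $E_n$.\eop

\rmk Fixing one generic real over $N$ and keeping a trace of its genericity is the usual pattern of preservation theorems (cf.\,\cite{Go}). The closest instance is Dow's preservation of $\omega$-splitting families in the Laver iteration \cite{Do}. For arbitrary infinite sets $E_n$ the theorem fails, as the tails of a Mathias real show. Ultrafilters induced on the ground model by reals of the Mathias iteration were studied by Shelah and Spinas \cite{SS}, who treated the Ramsey ones.

\section{On the two Ramsey properties}

In this section we turn Theorem~\ref{thm:split} into a definable set which is not dual-Ramsey.

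Let $X\in\parto$, let $1\le n<m$ and let $\emptyset\ne I\subseteq[n,m)$. Let $w_X(I,m)\in2^{<\omega}$ be the characteristic function of $\bigcup_{i\in I}X(i)$, restricted to $\min X(m)$. For fixed $n$, let $E_n(X)$ be the set of all these words, and put $w(X):=w_X(\{1\},2)$. The sets $E_n(X)$ decrease with $n$. A function $D:2^{<\omega}\to2$ {\em splits} $X$ if it is non-constant on every $E_n(X)$. This relation is arithmetical.

\begin{lm}\label{lm:words}
\begin{enumerate}
\item[(a)] In $W_\gamma$, every $X\in\parto$ is split by a coloring from $V$.
\item[(b)] For each $u\in E_1(X)$ there is an $X'\sqsubseteq X$ with $w(X')=u$ which is split by exactly the same functions as $X$.
\end{enumerate}
\end{lm}

\proof (a) For each nonempty $I\subseteq[n,\omega)$, the characteristic function of $\bigcup_{i\in I}X(i)$ is a limit point of $E_n(X)$. So Theorem~\ref{thm:split} applies.

(b) Let $u=w_X(I,m)$. Form $X'$ by merging the blocks $X(i)$ with $i\in I$ into one block, and the remaining blocks $X(i)$ with $i<m$ into another. Then $w(X')=u$, and $E_{2+j}(X')=E_{m+j}(X)$ for all $j$.\eop

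A well-ordering of $2^\omega$ of type $\omega_1$ is {\em $\Sigma^1_n$-good} if the relation $\IS(y,D)$, saying that $y$ lists exactly $D$ and its predecessors, is $\Sigma^1_n$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $\gamma$ have uncountable cofinality. Assume that
\begin{enumerate}
\item[(a)] $V$ has a $\Sigma^1_n$-good well-ordering of $2^\omega$, and
\item[(b)] $\Sigma^1_n$-formulas are absolute between $W_\gamma$ and every model of ZFC lying between $V$ and $W_\gamma$.
\end{enumerate}
Then in $W_\gamma$ every $\bSig^1_n$-set is Ramsey, and there is a $\Delta^1_n$-set, defined without parameters, which is not dual-Ramsey.
\end{thm}

\proof Let $\varphi$ be a $\Sigma^1_n$-formula. Its real parameter lies in $W_\beta$ for some even $\beta<\gamma$. Let $x$ be the Mathias real over $W_\beta$ added by the next two steps. By pure decision and genericity, there is an $A\in\cU_\beta$ such that the Mathias condition $(\emptyset,A)$ decides over $W_\beta$ whether $\varphi$ holds of the generic real. Every infinite $y\subseteq x\cap A$ is Mathias generic over $W_\beta$ \cite{Ma}. So the truth value of $\varphi(y)$ in $W_\beta[y]$ does not depend on $y$. By (b), $[x\cap A]^\omega$ is homogeneous for $\varphi$ in $W_\gamma$.

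For $X\in\parto$ in $W_\gamma$, let $D_X$ be the least coloring from $V$ which splits $X$. It exists by Lemma~\ref{lm:words}(a). Put
$$\cX:=\{X\in\parto: D_X(w(X))=1\}.$$
For any $X$, the coloring $D_X$ takes both values on $E_1(X)$. By Lemma~\ref{lm:words}(b), $(X)^\omega$ therefore meets both $\cX$ and its complement. So $\cX$ is not dual-Ramsey.

It remains to compute the complexity of $\cX$. Let $\psi(X,D)$ be the $\Sigma^1_n$-formula
\begin{quote}
$D$ splits $X$, and there is a $y$ with $\IS(y,D)$ which lists no other function splitting $X$.
\end{quote}
By (b), $\psi(X,D_X)$ holds in $W_\gamma$. Consider the statement that, whenever $\IS(y,D)$ and $\IS(y',D')$, either $y$ lists $D'$ or $y'$ lists $D$. It is $\Pi^1_n$ and true in $V$, hence true in $W_\gamma$. So $D_X$ is the only $D$ with $\psi(X,D)$, and both $\cX$ and its complement are $\Sigma^1_n$.\eop

\begin{cor}\label{cor:main}
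\begin{enumerate}
\item[(a)] After a Mathias iteration of length $\omega_1$ or $\omega_2$ over $L$, $\bSig^1_2(\cR)$ holds and $\Delta^1_2(\dR)$ fails. So, if ZFC is consistent, it does not prove that $\bSig^1_2(\cR)$ implies $\bSig^1_2(\dR)$.
\item[(b)] For each $n\ge3$, it is consistent, relative to $n-2$ Woodin cardinals with a measurable cardinal above them, that $\bSig^1_n(\cR)$ holds and $\Delta^1_n(\dR)$ fails.
\end{enumerate}
\end{cor}

\proof (a) The canonical well-ordering of the reals of $L$ is $\Sigma^1_2$-good, and hypothesis (b) of the theorem is Shoenfield's absoluteness theorem.

(b) Let $V$ be the canonical inner model $M_{n-2}$. It has $n-2$ Woodin cardinals and a $\Sigma^1_n$-good well-ordering of its reals \cite{St}. In particular it has $n-3$ Woodin cardinals with a measurable cardinal above them. By the theorems of Martin--Solovay \cite{MSo} and Martin--Steel \cite{MSt}, such cardinals make $\Sigma^1_n$-formulas absolute for all forcings of size less than the least of them. Take $\gamma=\omega_1$. Every intermediate model is a small generic extension of $V$, so it keeps these cardinals, and $W_\gamma$ is a small generic extension of it. Thus Theorem~\ref{thm:main} applies.\eop

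\rmk The complexity in (a) cannot be lowered to analytic or coanalytic, by \cite{CS}. On the Ramsey side it can be raised: all $\bDel^1_3$-sets are Ramsey after the iteration of length $\omega_1$ (cf.\,\cite{JS2} and \cite{FFK}), so even $\bDel^1_3(\cR)$ does not imply $\Delta^1_2(\dR)$. The first paragraph of the proof of Theorem~\ref{thm:main} is the standard argument. Defining a set from the least coloring which is not homogeneous follows Judah and Shelah \cite{JS1}.

\medskip
For $\kappa<\mathfrak h$, the completely Ramsey sets are closed under ${\mathcal A}_\kappa$ \cite{Mt}. The dual theorem does not reach this far, however simple the sets $Q_s$ are.

\begin{cor}\label{cor:suslin}
After the Mathias iteration of length $\omega_2$ over $L$ we have $\mathfrak h=\aleph_2$, and there are clopen sets $Q_s\subseteq\parto$ $(s\in\omega_1^{<\omega})$ such that ${\mathcal A}_{\omega_1}\{Q_s:s\in\omega_1^{<\omega}\}$ is not dual-Ramsey.
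\end{cor}

\proof For $\mathfrak h=\aleph_2$ see \cite{SS}. By Shoenfield's theorem, the $\Sigma^1_2$-set $\cX$ is the projection of a tree on $\omega\times\omega_1$. Such a projection is obtained from clopen sets by ${\mathcal A}_{\omega_1}$.\eop

\rmk With \cite[Theorem 3.5]{Ha} this gives back Spinas's theorem \cite{Sp} that $\mathfrak H<\mathfrak h$ in this model. Brendle \cite{Br} showed that $\mathfrak H=\aleph_1$ is even consistent with Martin's axiom and a large continuum. These two results concern arbitrary families of dense sets and produce no definable counterexample.

\medskip
The same argument works for Hindman's theorem. A {\em block sequence} is a sequence $b$ of nonempty finite subsets of $\omega$ with $\max b_i<\min b_{i+1}$. A {\em condensation} of $b$ is a block sequence whose members are finite unions of members of $b$. Let $E_n(b)$ be the set of nonempty finite unions of sets $b_i$ with $i\geq n$.

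\begin{cor}\label{cor:hindman}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds in $W_\gamma$. For every block sequence $b$, some $2$-coloring of the finite sets from $V$ is non-constant on every $E_n(b)$. Moreover there is a $\Delta^1_n$-set of block sequences which, for every $b$, contains some but not all condensations of $b$.
\end{cor}

\proof Identify a nonempty finite set $u$ with its characteristic function restricted to $\max u+1$. Then each $E_n(b)$ has uncountably many limit points, and Theorem~\ref{thm:split} gives the first claim. Let $D_b$ be the least such coloring and consider $\{b:D_b(b_0)=1\}$. For $u\in E_0(b)$, the condensation $b'$ consisting of $u$ followed by a tail of $b$ satisfies $D_{b'}=D_b$. Now argue as in Theorem~\ref{thm:main}.\eop

\rmk In particular, in the model of Corollary~\ref{cor:suslin} there are $\aleph_1$ colorings of the finite sets with no common almost homogeneous block sequence (for this cardinal characteristic cf.\,\cite{Bl}). Garc\'{\i}a \'Avila \cite{GA} showed that a single Mathias step adds no Matet real. Unger and Yung \cite{UY} showed that the Ellentuck space has no weak projection onto the space of block sequences or onto $\parto$. Those results concern one forcing step or one monotone map, whereas Theorem~\ref{thm:split} controls all reals of the iteration.

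\section{Appendix}

Since $\bSig^1_2(\cR)$ is not equivalent to $\bSig^1_2(\dR)$, we add two statements which are. We first settle a point left open in \cite[Section 2]{HL}.

\begin{lm}\label{lm:complete}
Let $\Gamma$ be $\bSig^1_n$ or $\bDel^1_n$. If $\Gamma(\dR)$ holds, then every set in $\Gamma$ is completely dual-Ramsey.
\end{lm}

\proof Let $\cX\in\Gamma$ and let $(s,Y)^\omega$ be a neighborhood, where $s$ has $k$ blocks. Replacing $Y$ by an element of this neighborhood, we may assume that $Y$ restricts to $s$. For $Z\in\parto$ let $\Psi(Z)\in(s,Y)^\omega$ have the blocks
$$Y(j)\cup\bigcup_{i\in Z(j)}Y(k+i)\quad(j<k),\qquad\bigcup_{i\in Z(j)}Y(k+i)\quad(j\ge k).$$
The map $\Psi$ is continuous, so some $(Z)^\omega$ is homogeneous for $\Psi^{-1}[\cX]$. Each $X\in(s,\Psi(Z))^\omega$ arises by merging blocks of $\Psi(Z)$ while keeping the first $k$ of them apart. The same merging, applied to $Z$, gives a $Z'\sqsubseteq Z$ with $\Psi(Z')=X$. So $(s,\Psi(Z))^\omega$ is homogeneous for $\cX$.\eop

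\begin{thm}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\bDel^1_2(\dR)$.
\item[(ii)] Every $\bSig^1_2$-relation $R\subseteq\parto\times2^\omega$ with domain $\parto$ is uniformized on some $(Y)^\omega$ by a continuous function.
\item[(iii)] $\bSig^1_2(\dR)$.
\end{enumerate}
\end{thm}

\proof (i)$\Rightarrow$(ii). By the Kond\^o--Addison theorem, $R$ is uniformized by a function $f$ with $\bSig^1_2$ graph. The sets $\{X:f(X)(j)=1\}$ are $\bDel^1_2$, so they are completely dual-Ramsey by Lemma~\ref{lm:complete}.

Let $Y_0$ be arbitrary. Given $Y_j$, let $s_j$ be its restriction to $\min Y_j(j)+1$. We choose $Y_{j+1}\in(s_j,Y_j)^\omega$ such that $f(\cdot)(j)$ is constant on $(u,Y_{j+1})^\omega$ for every coarsening $u$ of $s_j$ with the same domain. The finitely many $u$ can be treated one after the other, for the following reason. If $Y'$ restricts to $s_j$ and $Y''\in(u,Y')^\omega$, then by separating the first $j+1$ blocks of $Y'$ again we obtain a $Y'''\in(s_j,Y')^\omega$ with $(u,Y''')^\omega\subseteq(u,Y'')^\omega$.

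The $s_j$ converge to a partition $Y\in\parto$ which is coarser than every $Y_j$. For $X\sqsubseteq Y$, the value $f(X)(j)$ depends only on the restriction of $X$ to $\dom(s_j)$. So $f$ is continuous on $(Y)^\omega$.

(ii)$\Rightarrow$(iii). Let $\cX$ be a $\bSig^1_2$-set which meets every $(Y)^\omega$. Coding partitions by reals, apply (ii) to the relation $\{(Y,X):X\sqsubseteq Y\wedge X\in\cX\}$. We get a continuous uniformizing function on some $(Z)^\omega$. Its range is an analytic subset of $\cX$ which meets $(Y)^\omega$ for every $Y\sqsubseteq Z$. Being completely dual-Ramsey, the range contains some $(Y)^\omega$, and so does $\cX$.

(iii)$\Rightarrow$(i) is trivial.\eop

\rmk For the Ramsey property, the equivalence of (i) and (iii) is due to Judah and Shelah \cite{JS1}. Its dual is the equivalence of the first two clauses of \cite[Conjecture 1.4]{HL}. We do not treat the third clause of that conjecture.

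\medskip
Our counterexamples are defined from a well-ordering of the reals of the ground model, so each of them works at one projective level. We do not know whether large cardinals are needed in Corollary~\ref{cor:main}(b), and we have not been able to decide the version for all sets:
\begin{center}
In $\rm ZF+DC$, if every set is Ramsey, must every set be dual-Ramsey?
\end{center}

\begin{thebibliography}{MSo}

\bibitem[Bl]{Bl} {\sc A.~Blass:} Some questions arising from Hindman's theorem. {\em Sci. Math. Jpn.} {\bf 62} (2005), 331--334.

\bibitem[Br]{Br} {\sc J.~Brendle:} Martin's axiom and the dual distributivity number. {\em Math. Logic Quart.} {\bf 46} (2000), 241--248.

\bibitem[CS]{CS} {\sc T.~J.~Carlson and S.~G.~Simpson:} A dual form of Ramsey's theorem. {\em Adv. Math.} {\bf 53} (1984), 265--290.

\bibitem[Do]{Do} {\sc A.~Dow:} Two classes of Fr\'echet--Urysohn spaces. {\em Proc. Amer. Math. Soc.} {\bf 108} (1990), 241--247.

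\bibitem[FFK]{FFK} {\sc V.~Fischer, S.~D.~Friedman and Y.~Khomskii:} Cicho\'n's diagram, regularity properties and $\Delta^1_3$ sets of reals. {\em Arch. Math. Logic} {\bf 53} (2014), 695--729.

\bibitem[GA]{GA} {\sc L.~M.~Garc\'{\i}a \'Avila:} A forcing notion related to Hindman's theorem. {\em Arch. Math. Logic} {\bf 54} (2015), 133--159.

\bibitem[Go]{Go} {\sc M.~Goldstern:} Tools for your forcing construction, in ``Set Theory of the Reals'' (H.~Judah, Ed.), pp.~305--360, Israel Mathematical Conference Proceedings, 1993.

\bibitem[Ha]{Ha} {\sc L.~Halbeisen:} Symmetries between two Ramsey properties. {\em Arch. Math. Logic} {\bf 37} (1998), 241--260; arXiv:math/0109101.

\bibitem[HL]{HL} {\sc L.~Halbeisen and B.~L\"owe:} Techniques for approaching the dual Ramsey property in the projective hierarchy. {\em Pacific J. Math.} {\bf 200} (2001), 119--145; arXiv:math/0109175.

\bibitem[JS1]{JS1} {\sc H.~Judah and S.~Shelah:} $\Delta^1_2$-sets of reals. {\em Ann. Pure Appl. Logic} {\bf 42} (1989), 207--223.

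\bibitem[JS2]{JS2} {\sc H.~Judah and S.~Shelah:} $\Delta^1_3$-sets of reals. {\em J. Symb. Logic} {\bf 58} (1993), 72--80.

\bibitem[MSo]{MSo} {\sc D.~A.~Martin and R.~M.~Solovay:} A basis theorem for $\Sigma^1_3$ sets of reals. {\em Ann. of Math.} {\bf 89} (1969), 138--159.

\bibitem[MSt]{MSt} {\sc D.~A.~Martin and J.~R.~Steel:} A proof of projective determinacy. {\em J. Amer. Math. Soc.} {\bf 2} (1989), 71--125.

\bibitem[Mt]{Mt} {\sc P.~Matet:} Happy families and completely Ramsey sets. {\em Arch. Math. Logic} {\bf 32} (1993), 151--171.

\bibitem[Ma]{Ma} {\sc A.~R.~D.~Mathias:} Happy families. {\em Ann. Math. Logic} {\bf 12} (1977), 59--111.

\bibitem[SS]{SS} {\sc S.~Shelah and O.~Spinas:} The distributivity numbers of ${\mathcal P}(\omega)/$fin and its square. {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 2023--2047.

\bibitem[Sp]{Sp} {\sc O.~Spinas:} Partition numbers. {\em Ann. Pure Appl. Logic} {\bf 90} (1997), 243--262.

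\bibitem[St]{St} {\sc J.~R.~Steel:} Projectively well-ordered inner models. {\em Ann. Pure Appl. Logic} {\bf 74} (1995), 77--104.

\bibitem[UY]{UY} {\sc S.~Unger and C.~Yung:} Projections between Ramsey quasi-orders and topological Ramsey spaces. Preprint (2026), arXiv:2611.12505.

\end{thebibliography}
\end{document}
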